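\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bz}{\bar z}
\newcommand{\inc}{\int_{\C}}
\newcommand{\ins}{\int_{S^2}}
\newcommand{\dds}{\Delta_{S^2}}
\newcommand{\ds}{\nabla_{S^2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\csch}{csch}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Ancient compact Ricci flows on surfaces]
{A short proof of the classification of ancient compact solutions to the Ricci flow on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Daskalopoulos, Hamilton and Sesum that an ancient Ricci flow on the two-sphere is a family of contracting spheres or a King--Rosenau solution. An energy inequality for the Schwarzian of the metric forces the reciprocal of the conformal factor to be a quadratic polynomial, and the flow then reduces to the equations of the Euler top. No analysis of backward limits or blow-ups of the metric is needed.
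\end{abstract}

\maketitle

\section{Introduction}

Let $g(t)$, $t\in(-\infty,T)$, be an ancient solution of the Ricci flow
\begin{equation}\label{eqn-ricci}
\frac{\partial g}{\partial t}=-R\,g
\end{equation}
on a closed connected surface $M$, where $R$ is the scalar curvature. Unless the solution is flat, it has $R>0$, and $M$ or its double cover is a sphere (Lemma \ref{lem-R} below). The flow does not change the conformal class, so on the sphere the uniformization theorem allows us to write
$$g(t)=v(\cdot,t)^{-1}\,g_{S^2},$$
where $g_{S^2}$ is the metric of the unit sphere $S^2=\{\xi\in\R^3:|\xi|=1\}$. The function $v>0$ is called the pressure. In terms of it, \eqref{eqn-ricci} reads
\begin{equation}\label{eqn-v}
v_t=R\,v=v\,\dds v-|\ds v|^2+2v^2 .
\end{equation}

Equation \eqref{eqn-v} has the following explicit solutions for $t<0$.
\begin{enumerate}[i.]
\item {\bf The contracting spheres}, with pressure
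\begin{equation}\label{eqn-sphere}
v=-\frac1{2t}.
\end{equation}
\item {\bf The King--Rosenau solutions} (\cite{K}, \cite{R}; also the sausage model of \cite{FOZ}), with pressure
\begin{equation}\label{eqn-KR}
v=-\mu\coth(2\mu t)+\mu\tanh(2\mu t)\,\xi_3^2,\qquad \mu>0 .
\end{equation}
\end{enumerate}

The purpose of this paper is to give a short proof that there are no others.

\begin{thm}[Daskalopoulos, Hamilton and Sesum \cite{DHS}]\label{thm-main}
Let $g(t)$ be a non-flat ancient solution of \eqref{eqn-ricci} on a closed connected surface, lifted to the orientable double cover if the surface is not orientable. Then, after a translation in time and a time-independent diffeomorphism, $g=v^{-1}g_{S^2}$ with $v$ given by \eqref{eqn-sphere} or \eqref{eqn-KR}.
\end{thm}

\begin{rem}
The proof in \cite{DHS} first determines the limit of $v$ as $t\to-\infty$, by means of uniform derivative estimates and a concentration argument of Brezis--Merle type. A zero limit is treated by isoperimetric estimates. For a nonzero limit, the maximum principle is applied to a third order quantity $Q$, which in the notation \eqref{eqn-w} below is a constant multiple of $w\,|w_{zzz}|^2$. Showing that $\max Q\to0$ as $t\to-\infty$ then takes a blow-up analysis and the classification of eternal solutions in \cite{DS}. Accounts of the quantity $Q$ are given in \cite{C} and \cite[Section 3]{B}, and an account of the whole proof in \cite{CC}. See also \cite{Hs} for the King--Rosenau case under additional hypotheses.

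We keep from \cite{DHS} the quantity $Q$ and the plan of showing that it vanishes. The new point is that $\int Q\,dA$ satisfies a differential inequality which forces it to be zero, whatever its behavior at $t=-\infty$. This replaces all of the analysis just described and treats both cases at once. Besides the standard evolution formulas, we use only the maximum principle, the Gauss--Bonnet theorem and uniformization.
\end{rem}

\begin{rem}
The tensor $S$ of Section \ref{sec-apriori} is classical. Up to a constant factor, it is the stress tensor of Liouville theory and the Schwarzian tensor of Osgood and Stowe \cite{OS}. Wolff \cite{W} studied its evolution under the Ricci flow, viewing it as the trace-free second fundamental form of a section of the Minkowski light cone. The use of the Cauchy--Schwarz inequality in Section \ref{sec-Lyapunov} comes from the logarithmic convexity method \cite{AN}, and the divergent integral that ends that section is a device familiar from Liouville theorems such as Karp's \cite{Ka}. The reduction of nonlinear diffusion equations to ordinary differential equations on spaces of polynomials is also well known; see \cite{K}, \cite{G}.
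\end{rem}

The paper is organized as follows.
\begin{enumerate}[i.]
\item In Section \ref{sec-apriori} we show that $F$, the squared $L^2$ norm of the Schwarzian, grows at most linearly as $t\to-\infty$.
\item In Section \ref{sec-Lyapunov} we show that $E=\inc|w_{zzz}|^2\,dx\,dy$ satisfies $F\,E'\le-8E^2$. Since $\int_{-\infty}dt/F$ diverges, this gives $E\equiv0$.
\item In Section \ref{sec-KR} we deduce that $v$ is a quadratic polynomial in $\xi$, and we solve the equations for its coefficients.
\end{enumerate}

\subsection{Change of variables}
Let $z=x+iy$ be the stereographic coordinate on $S^2$, so that
\begin{equation}\label{eqn-stereo}
\xi=\frac{(2\re z,\ 2\im z,\ |z|^2-1)}{1+|z|^2},\qquad g_{S^2}=\frac{4\,|dz|^2}{(1+|z|^2)^2}.
\end{equation}
The pressure in the plane is the function $w$ defined by
\begin{equation}\label{eqn-w}
g=w^{-1}|dz|^2,\qquad w=\tfrac14(1+|z|^2)^2\,v .
\end{equation}
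The symbols $\Delta$, $\nabla$ and $dA$ without subscripts refer to $g(t)$. With $\partial_z=\frac12(\partial_x-i\partial_y)$, we have $\Delta=4w\,\partial_z\partial_{\bz}$ and $|\nabla h|^2\,dA=4|h_z|^2\,dx\,dy$ for real $h$. If $f:=\log w$, the Ricci flow becomes
\begin{equation}\label{eqn-f}
f_t=R=4w\,f_{z\bz}.
\end{equation}
In the coordinate $\zeta=1/z$ the corresponding pressure is $\tilde w(\zeta,t)=|\zeta|^4\,w(1/\zeta,t)$, which is smooth and positive near $\zeta=0$.

\section{A priori estimates}\label{sec-apriori}

We start with two facts about the curvature, both consequences of Hamilton's estimates in \cite{H}. The proof is short, so we include it.

\begin{lem}\label{lem-R}
A non-flat ancient solution on a closed connected surface $M$ satisfies $R>0$ and $R_t\ge0$. Moreover, $M$ is a sphere or a projective plane.
\end{lem}

\begin{proof}
Suppose that a smooth function $h$ on $M\times(-\infty,T)$ satisfies
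\begin{equation}\label{eqn-h}
h_t\ge\Delta h+\langle X,\nabla h\rangle+h^2
\end{equation}
for some vector field $X$. The maximum principle gives $h(\cdot,t)\ge-1/(t-s)$ for every $s<t$. Letting $s\to-\infty$, we get $h\ge0$.

Since $R_t=\Delta R+R^2$, this applies to $R$, so $R\ge0$. The integral $\int_MR\,dA=4\pi\chi(M)$ is independent of time, and it is positive because the solution is not flat. Hence $\chi(M)>0$, and $R>0$ by the strong maximum principle.

Now let $L=\log R$ and $H=\Delta L+R$, so that $L_t=H+|\nabla L|^2$. We have $(\Delta L)_t=R\,\Delta L+\Delta L_t$, and Bochner's formula gives
$$\Delta|\nabla L|^2=2|\nabla^2L|^2+2\langle\nabla L,\nabla H\rangle-R\,|\nabla L|^2 .$$
Therefore
$$H_t=\Delta H+2\langle\nabla L,\nabla H\rangle+2|\nabla^2L|^2+R\,\Delta L+R\,H .$$
Since $2|\nabla^2L|^2\ge(\Delta L)^2$, the last three terms add up to at least $H^2$. Thus $H$ satisfies \eqref{eqn-h}, so $H\ge0$ and $L_t\ge0$.
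\end{proof}

From now on $g=v^{-1}g_{S^2}$ is an ancient solution on $S^2$. We define
\begin{equation}\label{eqn-SP}
S:=f_{zz}+\tfrac12f_z^2,\qquad P:=w^2S=w\,w_{zz}-\tfrac12w_z^2 ,
\end{equation}
and call $S$ the Schwarzian of $g$. Differentiating $P$ gives
\begin{equation}\label{eqn-Pz}
P_z=w\,w_{zzz}.
\end{equation}

\begin{lem}\label{lem-evol}
The functions $S$ and $P$ satisfy
\begin{equation}\label{eqn-S}
4w\,S_{\bz}=R_z,\qquad w\,S_t=(wR_z)_z
\end{equation}
and
\begin{equation}\label{eqn-P}
P_t=4w^3\,\big(w^{-2}P_z\big)_{\bz}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eqn-f},
$$w\,S_{\bz}=w\,(f_{zz\bz}+f_zf_{z\bz})=(wf_{z\bz})_z=\tfrac14R_z$$
and
$$w\,S_t=w\,(R_{zz}+f_zR_z)=(wR_z)_z .$$
The first identity can be written as $wR_z=4(P_{\bz}-2f_{\bz}P)$. Substituting it in the second and using $w_t=Rw$, we find
$$P_t=2RP+w\,(wR_z)_z=2RP+4w\,(P_{z\bz}-2f_{\bz}P_z)-8w\,f_{z\bz}\,P .$$
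The first and last terms cancel by \eqref{eqn-f}, and what remains is \eqref{eqn-P}.
\end{proof}

To integrate over $\C$ we need the behavior of these functions at $z=\infty$. Let $\tilde S$ and $\tilde P$ be formed from $\tilde w$ as in \eqref{eqn-SP}; they are smooth near $\zeta=0$. Since $S=2(\sqrt w)_{zz}/\sqrt w$, and since $(\zeta\,h(1/\zeta))_{\zeta\zeta}=\zeta^{-3}h_{zz}(1/\zeta)$ for every smooth $h$, we have
$$S(z)=z^{-4}\,\tilde S(1/z),\qquad P(z)=\bz^{\,4}\,\tilde P(1/z).$$
Hence, as $|z|\to\infty$ and locally uniformly in $t$, the function $w$ is comparable to $|z|^4$, and
\begin{equation}\label{eqn-decay}
\begin{aligned}
S,\ S_t&=O(|z|^{-4}),&\qquad R_z&=O(|z|^{-2}),\\
P,\ P_t&=O(|z|^{4}),&\qquad P_z,\ P_{zt}&=O(|z|^{2}).
\end{aligned}
\end{equation}
It follows that every integrand over $\C$ below is $O(|z|^{-4})$, which justifies differentiation under the integral sign. We will integrate by parts three times. The boundary integrands are
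$$wR_z\overline S,\qquad w^{-2}\,\overline{P_z}\,P,\qquad w^{-2}\,\overline{P_z}\,P_t .$$
Each is $O(|z|^{-2})$, so its integral over the circle $|z|=r$ tends to zero as $r\to\infty$.

We can now prove the only growth estimate that we need. Set
$$F(t):=\inc w\,|S|^2\,dx\,dy=\inc w^{-3}|P|^2\,dx\,dy .$$

\begin{lem}\label{lem-F}
For every $t_0<T$ there is a constant $C>0$ such that
$$F(t)\le C\,(1+t_0-t)\qquad\mbox{for all}\ t\le t_0 .$$
\end{lem}

\begin{proof}
Let $K=\max R(\cdot,t_0)$. By Lemma \ref{lem-R}, $0<R\le K$ for $t\le t_0$. Multiply $\Delta R+R^2=R_t\ge0$ by $R$ and integrate. By the Gauss--Bonnet theorem,
$$\ins|\nabla R|^2\,dA\le\ins R^3\,dA\le8\pi K^2\qquad\mbox{for}\ t\le t_0.$$
On the other hand, $w_t\ge0$, so \eqref{eqn-S} and an integration by parts give
\begin{align*}
F'&\ge2\re\inc(wR_z)_z\,\overline S\,dx\,dy=-2\re\inc wR_z\,\overline{S_{\bz}}\,dx\,dy\\
&=-\frac12\inc|R_z|^2\,dx\,dy=-\frac18\ins|\nabla R|^2\,dA\ge-\pi K^2 .
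\end{align*}
Hence $F(t)\le F(t_0)+\pi K^2(t_0-t)$.
\end{proof}

\section{The Lyapunov functional}\label{sec-Lyapunov}

In this section we study the functional
$$E(t):=\inc|w_{zzz}|^2\,dx\,dy=\inc w^{-2}|P_z|^2\,dx\,dy ,$$
where the two expressions agree by \eqref{eqn-Pz}. It is the energy associated with the heat equation \eqref{eqn-P}.

\begin{lem}\label{lem-E}
We have $E'\le0$ and $F\,E'\le-8E^2$.
\end{lem}

\begin{proof}
Let $G:=\inc w^{-3}|P_t|^2\,dx\,dy$. For $Y=P$ or $Y=P_t$, an integration by parts and \eqref{eqn-P} give
\begin{equation}\label{eqn-parts}
\inc w^{-2}\,\overline{P_z}\,Y_z\,dx\,dy=-\frac14\inc w^{-3}\,\overline{P_t}\,Y\,dx\,dy .
\end{equation}
Take $Y=P_t$. Since the weight $w^{-2}$ decreases in time,
$$E'\le2\re\inc w^{-2}\,\overline{P_z}\,P_{zt}\,dx\,dy=-\frac G2 .$$
Now take $Y=P$. The left side of \eqref{eqn-parts} is then $E$, so the Cauchy--Schwarz inequality gives $16E^2\le FG$. The lemma follows from these two inequalities.
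\end{proof}

\begin{prop}\label{prop-zero}
Every ancient solution on $S^2$ satisfies $w_{zzz}\equiv0$.
\end{prop}

\begin{proof}
Suppose that $E(t_0)>0$ for some $t_0<T$. By Lemma \ref{lem-E}, both $E$ and $F$ are positive on $(-\infty,t_0]$, and $(1/E)'\ge8/F$ there. Integrating and using Lemma \ref{lem-F}, we obtain
$$\frac1{E(t_0)}\ge8\int_t^{t_0}\frac{ds}{F(s)}\ge\frac8C\,\log(1+t_0-t)\qquad\mbox{for all}\ t\le t_0 .$$
The right side tends to infinity as $t\to-\infty$, a contradiction.
\end{proof}

\section{The King--Rosenau solutions and the contracting spheres}\label{sec-KR}

By Proposition \ref{prop-zero}, the rest of the problem is finite dimensional.

\begin{lem}\label{lem-poly}
The pressure of an ancient solution on $S^2$ has the form
$$v(\xi,t)=\xi\cdot A(t)\xi+b(t)\cdot\xi ,$$
where the symmetric matrix $A$ and the vector $b$ satisfy
\begin{equation}\label{eqn-Ab}
A'=2(\tr A)A-4A^2+b\,b^{T}-|b|^2I,\qquad b'=2(\tr A)\,b-4Ab .
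\end{equation}
\end{lem}

\begin{proof}
Since $w$ is real, $w_{zzz}=w_{\bz\bz\bz}=0$. All spatial derivatives of $w$ of order five therefore vanish, and $w$ is a linear combination of the monomials $z^j\bz^k$ with $0\le j,k\le2$. Each such monomial is a product of two of the functions $1,z,\bz,|z|^2$. By \eqref{eqn-stereo}, these four functions become affine in $\xi$ after division by $1+|z|^2$. Hence $v=4w/(1+|z|^2)^2$ is a polynomial of degree at most two in $\xi$. Its constant term can be absorbed in $A$ because $|\xi|=1$. The even and odd parts of $v$ then determine $A$ and $b$, which are therefore smooth in $t$.

Write $p=\xi\cdot A\xi$ and $l=b\cdot\xi$. Then
$$\dds v=2\tr A-6p-2l,\qquad|\ds v|^2=|2A\xi+b|^2-(2p+l)^2 ,$$
and \eqref{eqn-v} becomes
$$v_t=2(\tr A)\,v-|2A\xi+b|^2+l^2 .$$
The even and odd parts of this equation are \eqref{eqn-Ab}.
\end{proof}

We next use the conformal group to put $v$ in diagonal form.

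\begin{lem}\label{lem-diag}
After pulling back by a time-independent conformal diffeomorphism of $S^2$, we have
$$v(\xi,t)=a_1(t)\,\xi_1^2+a_2(t)\,\xi_2^2+a_3(t)\,\xi_3^2 ,$$
where
\begin{equation}\label{eqn-a}
a_i'=2a_i\,(a_j+a_k-a_i)\qquad\mbox{for}\ \{i,j,k\}=\{1,2,3\}.
\end{equation}
\end{lem}

\begin{proof}
Fix $t_0<T$. On $\R\times\R^3$ consider the quadratic forms
$$\eta=-X_0^2+|X|^2,\qquad q=X\cdot A(t_0)X+X_0\,b(t_0)\cdot X .$$
Since $q(1,\xi)=v(\xi,t_0)>0$, the form $q$ is positive on all nonzero null vectors of $\eta$. It therefore tends to $+\infty$ at infinity on the hyperboloid $\{\eta=-1,\ X_0>0\}$, and attains its minimum there at some point $e_0$. The tangent space of the hyperboloid at $e_0$ is orthogonal to $e_0$ for both $\eta$ and $q$, and $\eta$ is positive definite on it. Choose an $\eta$-orthonormal basis $e_1,e_2,e_3$ of this space which diagonalizes $q$.

The Lorentz transformation that takes the standard basis to $e_0,\dots,e_3$ preserves the future null cone. Hence
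$$e_0+\sum_{i=1}^3\xi_i\,e_i=\lambda(\xi)\,\big(1,\Phi(\xi)\big)\qquad\mbox{for}\ \xi\in S^2,$$
with $\lambda>0$ and $\Phi$ a diffeomorphism of $S^2$. Pulling back $\eta$ by both sides gives $g_{S^2}=\lambda^2\,\Phi^*g_{S^2}$. So $\Phi$ is conformal, and the pressure of $\Phi^*g(t_0)$ is
$$\lambda^2\,v(\Phi(\xi),t_0)=q\Big(e_0+\sum_{i=1}^3\xi_ie_i\Big)=\sum_{i=1}^3\big(q(e_0)+q(e_i)\big)\,\xi_i^2 .$$

Now apply Lemma \ref{lem-poly} to the ancient solution $\Phi^*g(t)$. For this solution $b(t_0)=0$ and $A(t_0)$ is diagonal. The vector field in \eqref{eqn-Ab} is tangent to the subspace $\{b=0,\ A\ \mbox{diagonal}\}$. By uniqueness for ordinary differential equations, the solution lies in this subspace for all $t<T$, and there \eqref{eqn-Ab} reduces to \eqref{eqn-a}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Lemma \ref{lem-R} and uniformization, we may assume that $g=v^{-1}g_{S^2}$ on $S^2$, with $v$ as in Lemma \ref{lem-diag}. Let $R_i(t)>0$ be the scalar curvature at the point $\xi_i=1$. Since $R=v_t/v$, equation \eqref{eqn-a} gives
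$$R_i=\frac{a_i'}{a_i}=2\,(a_j+a_k-a_i),\qquad\mbox{and so}\qquad a_i=\frac{R_j+R_k}4 .$$
Differentiating, we get $R_i'=2(R_ja_j+R_ka_k-R_ia_i)=R_jR_k$. These are the equations of the Euler top,
\begin{equation}\label{eqn-top}
R_1'=R_2R_3,\qquad R_2'=R_3R_1,\qquad R_3'=R_1R_2 .
\end{equation}
In particular, the differences $R_i^2-R_j^2$ are constant in time.

Each $R_i$ is positive and increasing, so it has a nonnegative limit as $t\to-\infty$. If two of these limits were positive, then by \eqref{eqn-top} the third function would be negative for very negative $t$. After permuting the coordinates, we may therefore assume that the limits of $R_1,R_2,R_3$ are $0,0,4\mu$, with $\mu\ge0$. The conserved differences give
$$R_1=R_2,\qquad R_3'=R_1^2=R_3^2-16\mu^2>0 .$$
This equation for $R_3$ can be integrated explicitly. We translate time so that its solution blows up at $t=0$.

If $\mu=0$, then $R_1=R_2=R_3=-1/t$. Hence $a_1=a_2=a_3=-1/(2t)$, which is the contracting sphere \eqref{eqn-sphere}.

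If $\mu>0$, then $R_3=-4\mu\coth(4\mu t)$ and $R_1=R_2=-4\mu\csch(4\mu t)$. Hence
$$a_1=a_2=\frac{R_1+R_3}4=-\mu\coth(2\mu t),\qquad a_3-a_1=\frac{R_1-R_3}4=\mu\tanh(2\mu t).$$
Since $v=a_1+(a_3-a_1)\,\xi_3^2$, this is the King--Rosenau solution \eqref{eqn-KR}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} S. Agmon and L. Nirenberg, \emph{Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space}, Comm. Pure Appl. Math. 20 (1967), 207--229.

\bibitem{B} S. Brendle, \emph{Singularity models in the three-dimensional Ricci flow}, arXiv:2201.02522.

\bibitem{C} B. Chow, \emph{On a formula of Daskalopoulos, Hamilton and Sesum}, arXiv:1209.1784.

\bibitem{CC} B. Chow et al., \emph{The Ricci flow: techniques and applications. Part IV}, Math. Surveys Monogr. 206, Amer. Math. Soc., 2015.

\bibitem{DHS} P. Daskalopoulos, R. Hamilton and N. Sesum, \emph{Classification of ancient compact solutions to the Ricci flow on surfaces}, J. Differential Geom. 91 (2012), 171--214; arXiv:0902.1158.

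\bibitem{DS} P. Daskalopoulos and N. Sesum, \emph{Eternal solutions to the Ricci flow on $\R^2$}, Int. Math. Res. Not. (2006), Art. ID 83610.

\bibitem{FOZ} V. A. Fateev, E. Onofri and Al. B. Zamolodchikov, \emph{Integrable deformations of the $O(3)$ sigma model. The sausage model}, Nuclear Phys. B 406 (1993), 521--565.

\bibitem{G} V. A. Galaktionov, \emph{Invariant subspaces and new explicit solutions to evolution equations with quadratic nonlinearities}, Proc. Roy. Soc. Edinburgh Sect. A 125 (1995), 225--246.

\bibitem{H} R. Hamilton, \emph{The Ricci flow on surfaces}, Contemp. Math. 71 (1988), 237--262.

\bibitem{Hs} S.-Y. Hsu, \emph{Rotational symmetry and properties of the ancient solutions of Ricci flow on surfaces}, arXiv:1003.2315.

\bibitem{Ka} L. Karp, \emph{Subharmonic functions on real and complex manifolds}, Math. Z. 179 (1982), 535--554.

\bibitem{K} J. R. King, \emph{Exact polynomial solutions to some nonlinear diffusion equations}, Phys. D 64 (1993), 35--65.

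\bibitem{OS} B. Osgood and D. Stowe, \emph{The Schwarzian derivative and conformal mapping of Riemannian manifolds}, Duke Math. J. 67 (1992), 57--99.

\bibitem{R} P. Rosenau, \emph{Fast and superfast diffusion processes}, Phys. Rev. Lett. 74 (1995), 1056--1059.

\bibitem{W} M. Wolff, \emph{Ricci flow on surfaces along the standard lightcone in the $3+1$-Minkowski spacetime}, arXiv:2206.02621.

\end{thebibliography}

\end{document}
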